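# The Minimax Regret of Online Fair Division under Arbitrary Convex Constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the online allocation of items of $m$ types to $n$ players whose mean values must be learned from bandit feedback. A fairness constraint that depends on these means must hold in every round. Optimal regret rates were known for proportionality and envy-freeness. We determine the minimax regret for **every** convex constraint and every concave objective: it equals the value of an explicit one-round problem, up to a factor $O(nm\log^2T)$. For linear constraints and utilitarian welfare, one linear program per round attains any achievable rate of order at least $\sqrt T$. For semialgebraic problems, nonzero minimax regret is $\tilde\Theta(T^\alpha)$ with $\alpha$ rational and computable. Every rational $\alpha\in[1/2,1]$ occurs, already for linear constraints. We use these results to classify all convex constraints on the players' utilities that permit equal division, including equitability, and two notions of fairness on networks. The characterization extends to safe linear bandits.

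## 1 Introduction

A food bank that serves a new group of pantries learns what each pantry needs only by sending it food. It would like to treat the pantries fairly while it learns. This is difficult because fairness depends on the unknown needs. An allocation is safe only if it is fair for all preferences that remain plausible, and the safe allocations may not reveal what the food bank has to know.

Procaccia, Schiffer and Zhang (2024) formalized this problem. They showed that the optimal regret over $T$ rounds is $\tilde\Theta(T^{2/3})$ under envy-freeness or proportionality in expectation. Schiffer and Zhang (2025) showed that normalizing the values lowers the rate to $\tilde\Theta(\sqrt T)$ for proportionality, but not for envy-freeness. Their algorithm takes exponential time. They asked for a fast algorithm, whether notions such as equitability also admit $\tilde O(\sqrt T)$ regret, and how far this rate extends to general constraints.

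Behind these questions is a more basic one: *given a constraint, what is the cost of learning while obeying it?* We answer this question for all convex constraints.

### 1.1 Our Contributions

**A characterization.** Let $S$ be a set of plausible mean matrices. Among the allocations that are fair throughout $S$, minimize the worst-case loss divided by $1/T$ plus the expected squared uncertainty of the entry that will be observed. Let $\mathcal C(T)$ be the supremum of this minimum over $S$. Theorem 3.1 shows that the minimax regret $R^*(T)$ satisfies
$$\mathcal C(T)\le R^*(T)\le O(nm\log^2T)\cdot\mathcal C(T).$$
The theorem needs no strictly feasible allocation, no continuity in the means, and no lower bound on the values.

**One linear program per round.** For linear constraints and utilitarian welfare, a UCB algorithm with one extra bonus term matches any achievable regret bound. It loses a factor $\tilde O(nm)$ and an additive $\tilde O(m\sqrt{nmT})$, and it runs in polynomial time (Theorem 3.2).

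**The possible rates.** Semialgebraic problems have rational, computable exponents, and we give a necessary and sufficient condition for $\tilde O(\sqrt T)$ regret (Theorem 3.3). Every rational exponent in $[1/2,1)$ occurs with two players and linear constraints (Theorem 3.4).

**Fairness notions.** For normalized values, Theorems 4.1 and 4.2 give the following rates.

| Constraint | Minimax regret |
|---|---|
| Utilities lie in a full-dimensional convex set (proportionality, approximate equitability) | $\tilde\Theta(\sqrt T)$ |
| Utilities lie in a lower-dimensional convex set (equitability) | $\Theta(T)$ |
| Local proportionality on a connected, non-complete network | $\tilde\Theta(T^{2/3})$ |
| Local envy-freeness on a connected, non-complete network | $\Theta(T)$ |

**Safe linear bandits.** Theorem 6.1 extends the characterization to linear bandits with arbitrary unknown convex constraints, up to factors polynomial in the dimension and $\log T$.

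### 1.2 Related Work

Both papers discussed above give sufficient conditions on a constraint family and prove lower bounds through particular examples. Yamada et al. (2024) study similar feedback, but maximize Nash welfare without per-round constraints.

Bandits with per-round safety constraints are usually analyzed under a known strictly feasible action (Amani et al., 2019; Pacchiano et al., 2021; Hutchinson et al., 2024; Zuo and Stradi, 2026). Fairness constraints often have none. The closest general result is by Sridharan and Yoo (2024). They bound regret under an unknown constraint by a trade-off between loss and confidence width, and show that a version of this trade-off is asymptotically necessary for sublinear regret. Their lower bound does not determine rates.

Our complexity measure is an information ratio in the sense of Russo and Van Roy (2018). Our first decision rule is a form of frequentist information-directed sampling (Kirschner and Krause, 2018; Kirschner et al., 2020). Related quantities characterize regret in partial monitoring (Lattimore, 2022) and in interactive decision making (Foster et al., 2021, 2023). In those theories losses are bounded and the learner may try any action. We borrow Lattimore's device of stopping when an information budget is spent. The additional step needed for hard constraints is an application of Helly's theorem.

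Finite partial monitoring has only four possible rates (Bartók et al., 2014), while games with infinitely many outcomes have a continuum (Lattimore, 2022). Deriving rational exponents from real algebraic geometry follows Bewley and Kohlberg (1976).

## 2 Model

There are $n\ge2$ players and $m$ item types. Let
$$\mathcal X=\Big\{X\in[0,1]^{n\times m}:\textstyle\sum_iX_{ik}=1\text{ for all }k\Big\}$$
be the set of allocations. The uniform at random allocation, UAR, has every entry equal to $1/n$.

In round $t=1,\dots,T$, the algorithm chooses $X^t\in\mathcal X$, using the history and possibly a random seed. A uniformly random type $k_t$ arrives and is given to a player $i_t$ drawn from column $k_t$ of $X^t$. The algorithm observes that player's value, an independent $1$-sub-Gaussian variable with mean $\mu^*_{i_tk_t}$. Our lower bounds use Gaussian values of variance one.

### 2.1 Regret and Problem Formulation

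**Definition 2.1.** A *problem* consists of the following known objects:

1. a nonempty set $\Theta\subseteq[0,1]^{n\times m}$ that contains $\mu^*$;
2. for each $\mu\in\Theta$, a closed convex set $F(\mu)\subseteq\mathcal X$ of fair allocations, with $\bigcap_\mu F(\mu)\neq\emptyset$;
3. a bounded objective $w(\mu,X)$ that is concave and continuous in $X$.

The intersection condition is necessary. Without it, Helly's theorem gives $nm$ matrices with no common fair allocation. On one of them, the first round is unfair with probability at least $1/(nm)$.

The *utilitarian* objective is $w(\mu,X)=\langle\mu,X\rangle$. A problem is *linear* if its objective is utilitarian, $\Theta$ is a polytope given by rational inequalities, and $F(\mu)$ is given by finitely many inequalities $\langle B_\ell(\mu),X\rangle\ge c_\ell(\mu)$, where $B_\ell$ and $c_\ell$ are rational affine functions. Proportionality, envy-freeness and equitability all give linear problems.

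Write $\mathrm{OPT}(\mu)=\max_{Y\in F(\mu)}w(\mu,Y)$ and
$$\Delta_\mu(X)=\begin{cases}\mathrm{OPT}(\mu)-w(\mu,X)&\text{if }X\in F(\mu),\\+\infty&\text{otherwise.}\end{cases}$$
This function is nonnegative, convex and lower semicontinuous.

**Definition 2.2.** An algorithm *has regret at most $R$* if, for every $\mu^*\in\Theta$ and all value distributions with these means,
$$\Pr\Big(\sum_{t=1}^T\Delta_{\mu^*}(X^t)\le R\Big)\ge1-\frac1T.$$
The *minimax regret* $R^*(T)$ is the infimum of such $R$ over all algorithms.

The sum is finite only if every round is fair. For the utilitarian objective, this is the guarantee sought by Schiffer and Zhang (2025).

### 2.2 Notation

We write $X_i$ for row $i$ of $X$, $\langle\cdot,\cdot\rangle$ for the Frobenius product, and $\|\cdot\|_1$ for the entrywise norm. For nonempty $S\subseteq\Theta$, let
$$F(S)=\bigcap_{\nu\in S}F(\nu),\qquad\Delta_S(X)=\sup_{\nu\in S}\Delta_\nu(X),\qquad\epsilon_{ik}(S)=\sup_{\nu,\nu'\in S}|\nu_{ik}-\nu'_{ik}|,$$
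$$I_S(X)=\frac1m\sum_{i,k}X_{ik}\,\epsilon_{ik}(S)^2.$$
Since $X/m$ is a probability distribution, $I_S(X)\le1$, and Jensen's inequality gives
$$\langle\epsilon(S),X\rangle\le m\sqrt{I_S(X)}.\tag{1}$$
Throughout, $L=\ln(4nmT^2)$ and $D=74nmL^2$. In statements about rates for a fixed problem, hidden constants may depend on the problem, but not on the horizon or on $S$.

## 3 Main Results

### 3.1 Algorithm Overview

For real $H>0$, define
$$\mathcal C(H)=\sup_{\emptyset\ne S\subseteq\Theta}\ \min_{X\in\mathcal X}\ \frac{\Delta_S(X)}{1/H+I_S(X)}.\tag{2}$$
We call the fraction the *ratio* of $X$ on $S$. The minimum is attained by lower semicontinuity. The function $\mathcal C$ is finite, nondecreasing, and $O(H)$.

**Theorem 3.1.** *For every problem and every $T\ge8n^2m^2$,*
$$\mathcal C(T)\ \le\ R^*(T)\ \le\ 2D\,\mathcal C(T/D)\ \le\ 2D\,\mathcal C(T).$$
*Algorithm 1 with Rule A attains the upper bound, for every $T$.*

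**Theorem 3.2.** *Suppose the objective is utilitarian and $R\ge\mathcal C(T/D)$. Then Algorithm 1 with Rule B has regret at most $2DR+m\sqrt{DT}$. For a linear problem and rational $R$, Rule B is a linear program of polynomial size.*

By Theorem 3.1, when $T\ge8n^2m^2$ we may take $R$ to be the regret bound of *any* algorithm, however slow that algorithm is.

> **Algorithm 1.** For $t=1,\dots,T$:
>
> 1. Let $N^t_{ik}$ and $\hat\mu^t_{ik}$ be the number and the mean of the earlier observations of entry $(i,k)$.
> 2. Round the endpoints $\hat\mu^t_{ik}\pm\sqrt{2L/N^t_{ik}}$ outward to multiples of $1/T$ and clip them to $[0,1]$. Call the resulting interval $[l^t_{ik},v^t_{ik}]$. Use $[0,1]$ if $N^t_{ik}=0$.
> 3. Let $S^t=\{\nu\in\Theta:l^t\le\nu\le v^t\}$, $\epsilon^t=v^t-l^t$, and $I^t(X)=\frac1m\sum_{i,k}X_{ik}(\epsilon^t_{ik})^2$.
> 4. If $S^t$ is empty, use a fixed allocation in $F(\Theta)$. Otherwise choose $X^t\in F(S^t)$ by one of two rules.
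>
>    **Rule A.** Minimize $\Delta_{S^t}(X)\big/\big(D/T+I^t(X)\big)$.
>
>    **Rule B.** Maximize $\langle v^t,X\rangle+R\,I^t(X)$.

Rounding leaves finitely many possible boxes, so no measurability issue arises.

### 3.2 Algorithm Intuition

Each round spends $1/H$ units of time and $I_S(X)$ units of uncertainty. Both resources are limited, since each observation narrows the interval of the observed entry. The ratio in (2) is the regret paid per unit spent, and Rule A minimizes it. Rule B fixes the exchange rate at $R$. It therefore never has to compute $\mathrm{OPT}(\nu)$ over the confidence set.

One might expect that planning ahead would do better, because an observation now can make useful allocations safe later. Theorem 3.1 says that planning gains at most a factor $2D$ in the worst case. Until an algorithm has spent one unit, it cannot reliably distinguish the members of $S$. It must then be safe for each of them with high probability. This is weaker than being safe for all of them at once, since $S$ may be infinite. Helly's theorem closes the gap by reducing $S$ to $nm$ matrices.

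### 3.3 The Possible Rates

A problem is *semialgebraic* if $\Theta$, the set $\{(\mu,X):X\in F(\mu)\}$, and the graph of $w$ are semialgebraic. Linear problems qualify, also when the objective is changed to Nash or egalitarian welfare.

**Theorem 3.3.** *Consider a semialgebraic problem.*

1. *Either $R^*(T)=0$ for all $T$, or $R^*(T)=\tilde\Theta(T^\alpha)$ for a rational $\alpha\in[0,1]$. If the problem has rational coefficients, an algorithm can decide which case holds and compute $\alpha$.*
2. *$R^*(T)=\tilde O(\sqrt T)$ if and only if there is a constant $K$ such that every nonempty $S\subseteq\Theta$ has an allocation $X$ with $\Delta_S(X)\le K\sqrt{I_S(X)}$.*

The analysis of Schiffer and Zhang aims for a per-round loss of $O(\langle\epsilon,X\rangle)$. By (1), the condition in part 2 relaxes that inequality, and the relaxed form is necessary as well as sufficient.

**Theorem 3.4.** *For every rational $\alpha\in[1/2,1)$, there is a linear problem with $R^*(T)=\tilde\Theta(T^\alpha)$. It has two players, all means lie in $[1/4,1]$, only two means are unknown, and UAR is always fair.*

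The exponent $1$ is attained by equitability, as we show next. The proofs of Theorems 3.3 and 3.4 are in Appendices A and B.

## 4 Properties of Fairness Constraints

In this section $m\ge2$, the objective is utilitarian, and $\Theta$ consists of the matrices whose rows sum to $1$ and whose entries are at least $a$, where $0\le a<1/m$. Write $u(\mu,X)=(\mu_i\cdot X_i)_{i\le n}$ and $\bar u=(1/n,\dots,1/n)$.

Our first application covers every convex constraint on utilities that UAR satisfies.

**Theorem 4.1.** *Let $U\subseteq\mathbb R^n$ be closed and convex with $\bar u\in U$, and let $F(\mu)=\{X:u(\mu,X)\in U\}$. If $\sum_iu_i\le1$ throughout $U$, then $R^*(T)=0$. Otherwise,*
$$R^*(T)=\begin{cases}\tilde\Theta(\sqrt T)&\text{if $U$ has nonempty interior},\\\Theta(T)&\text{if it does not.}\end{cases}$$

Equitability requires $u_1=\dots=u_n$, so it forces linear regret. Requiring only $|u_i-u_j|\le\gamma$, for any fixed $\gamma>0$, gives $\tilde\Theta(\sqrt T)$. Proportionality is the case $U=\{u:u\ge\bar u\}$. For this case, the proof and Theorem 3.2 give regret $\tilde O(n^{4.5}m^{1.5}\sqrt T)$ in polynomial time, even when $a=0$.

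Our second application concerns comparisons along a network $G$ on the players (Abebe et al., 2017; Bei et al., 2017). *Local envy-freeness* requires $\mu_i\cdot X_i\ge\mu_i\cdot X_j$ for each neighbor $j$ of $i$. *Local proportionality* requires this only on average over the neighbors of $i$.

**Theorem 4.2.** *Let $G$ be connected and not complete, and let $m=n$.*

1. *Under local proportionality, $R^*(T)=\tilde\Theta(T^{2/3})$.*
2. *Under local envy-freeness, $R^*(T)=\Theta(T)$ for all sufficiently small $a$.*

On the complete graph these notions are proportionality and envy-freeness, which admit regret $\tilde O(\sqrt T)$ and, for $a>0$, $\tilde O(T^{2/3})$. Deleting a single edge therefore makes both problems harder. The proofs are in Appendices C and D.

## 5 Proof of Theorems 3.1 and 3.2

**Lemma 5.1.** *Under either rule, with probability at least $1-1/T$, we have $\mu^*\in S^t$ for all $t$ and $\sum_tI^t(X^t)\le D$.*

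*Proof.* The mean of the first $s$ samples of an entry deviates from its expectation by more than $\sqrt{2L/s}$ with probability at most $2e^{-L}$. A union bound over entries and $s\le T$ proves the first claim, with failure probability at most $1/(2T)$.

If $N=N^t_{ik}\ge1$, then $\epsilon^t_{ik}\le2\sqrt{2L/N}+2/T\le3\sqrt{2L/N}$. Hence $(\epsilon^t_{ik})^2\le36L/(N+1)$, and this also holds for $N=0$. Let $Z_t=(\epsilon^t_{i_tk_t})^2\in[0,1]$. Summing separately over each entry gives
$$\sum_tZ_t\le36nmL(1+\ln T)\le36nmL^2.$$
The conditional mean of $Z_t$ given the past is $I^t(X^t)$. Since $e^{-z}\le1-z/2$ on $[0,1]$, the process $\exp\big(\sum_{s\le t}(I^s(X^s)/2-Z_s)\big)$ is a supermartingale. By Markov's inequality, with failure probability at most $1/(2T)$,
$$\sum_tI^t(X^t)\le2\sum_tZ_t+2\ln(2T)\le D.\qquad\square$$

*Proof of the upper bound in Theorem 3.1.* Work on the event of Lemma 5.1. Since $I^t\ge I_{S^t}$, definition (2) provides an allocation $W^t\in F(S^t)$ with
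$$\Delta_{S^t}(W^t)\le\mathcal C(T/D)\big(D/T+I^t(W^t)\big).\tag{3}$$
Under Rule A, $X^t$ satisfies the same inequality. Now use $\Delta_{\mu^*}\le\Delta_{S^t}$ and sum over $t$. $\square$

*Proof of Theorem 3.2.* Work on the same event, so that $X^t,W^t\in F(\mu^*)$ and $v^t-\epsilon^t\le\mu^*\le v^t$. By (3), and then by Rule B,
$$\begin{aligned}\Delta_{\mu^*}(X^t)&=\Delta_{\mu^*}(W^t)+\langle\mu^*,W^t-X^t\rangle\\&\le RD/T+R\,I^t(W^t)+\langle v^t,W^t\rangle-\langle v^t,X^t\rangle+\langle\epsilon^t,X^t\rangle\\&\le RD/T+R\,I^t(X^t)+\langle\epsilon^t,X^t\rangle.\end{aligned}$$
The first two terms sum to at most $2DR$. As in (1), $\langle\epsilon^t,X^t\rangle\le m\sqrt{I^t(X^t)}$. By Cauchy–Schwarz, these terms sum to at most $m\sqrt{DT}$.

For a linear problem we use the standard robust counterpart (Ben-Tal and Nemirovski, 1999). Write $S^t=\{\nu:A\nu\ge b\}$. Write constraint $\ell$ as $y_\ell(X)\cdot\nu+y^0_\ell(X)\ge0$, where $y_\ell$ and $y^0_\ell$ are affine in $X$. By duality, this holds throughout $S^t$ if and only if some $\lambda_\ell\ge0$ satisfies $A^\top\lambda_\ell=y_\ell(X)$ and $b\cdot\lambda_\ell+y^0_\ell(X)\ge0$. These conditions and the objective are linear in $(X,\lambda)$. $\square$

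### 5.1 Lower Bounds

**Lemma 5.2.** *Let values be Gaussian with variance one. Let $\nu^1,\dots,\nu^J\in\Theta$, let $C\ge0$, and let $\phi:\mathcal X\to[1/T,\infty)$ be continuous. Assume the following.*

1. *For all $j$ and $X$, the likelihood ratio $\ell$ of one round's observation, under $\nu^1$ relative to $\nu^j$, satisfies $\mathbb E_{\nu^j}[\ell^2]\le e^{2\phi(X)}$.*
2. *Every finite sequence with $\sum_t\phi(X^t)\ge1$ has $\sum_t\Delta_{\nu^j}(X^t)>C$ for some $j$.*

*If $T\ge8J^2$, then $R^*(T)\ge C$.*

*Proof.* Fix an algorithm, and let $P_j$ be the law of its run under $\nu^j$. Let $\sigma$ be the first $t$ with $\sum_{s\le t}\phi(X^s)\ge1$. Then $\sigma\le T$. The events
$$A_j=\Big\{\sum_{t\le\sigma}\Delta_{\nu^j}(X^t)>C\Big\}$$
cover all outcomes. We may therefore fix $j$ with $P_1(A_j)\ge1/J$.

Allocation $X^t$ is chosen before observation $t$. Hence $\tau=\sigma-1$ is a stopping time, and $A_j$ is determined by the seed and the first $\tau$ observations. Let $\Lambda_t$ be the likelihood ratio of $P_1$ to $P_j$ on the first $t$ observations. By the first assumption,
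$$\Lambda_t^2\exp\Big(-2\sum_{s\le t}\phi(X^s)\Big)$$
is a $P_j$-supermartingale. Since $\sum_{s\le\tau}\phi(X^s)<1$, optional stopping gives $\mathbb E_j[\Lambda_\tau^2]\le e^2$. By Cauchy–Schwarz,
$$1/J\le P_1(A_j)=\mathbb E_j[\Lambda_\tau\mathbf 1_{A_j}]\le e\sqrt{P_j(A_j)}.$$
Thus $P_j(A_j)\ge1/(e^2J^2)>1/T$. Losses are nonnegative, so the algorithm does not have regret at most $C$. $\square$

*Proof of the lower bound in Theorem 3.1.* Let $0\le C<\mathcal C(T)$. Choose $S$ such that $\Delta_S(X)>C\phi(X)$ for every $X$, where $\phi=1/T+I_S$. Since $\phi$ is affine, the sets
$$K_\nu=\{X\in\mathcal X:\Delta_\nu(X)\le C\phi(X)\},\qquad\nu\in S,$$
are compact and convex. Their intersection is empty, and $\mathcal X$ has dimension less than $nm$. By Helly's theorem, there are $\nu^1,\dots,\nu^J\in S$ with $J\le nm$ and $\bigcap_jK_{\nu^j}=\emptyset$.

We check the two assumptions of Lemma 5.2. First, $e^x\le1+2x$ on $[0,1]$, so
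$$\mathbb E_{\nu^j}[\ell^2]=\frac1m\sum_{i,k}X_{ik}\,e^{(\nu^1_{ik}-\nu^j_{ik})^2}\le1+2I_S(X)\le e^{2\phi(X)}.$$
Second, suppose $\sum_{t\le s}\phi(X^t)\ge1$, and let $\bar X$ be the average of $X^1,\dots,X^s$. Some $K_{\nu^j}$ does not contain $\bar X$. By convexity,
$$\sum_{t\le s}\Delta_{\nu^j}(X^t)\ge s\,\Delta_{\nu^j}(\bar X)>Cs\,\phi(\bar X)=C\sum_{t\le s}\phi(X^t)\ge C.$$
Lemma 5.2 gives $R^*(T)\ge C$. Let $C$ increase to $\mathcal C(T)$. $\square$

## 6 Discussion

### 6.1 Safe Linear Bandits

Now let $\mathcal X$ be a compact convex subset of the unit ball in $\mathbb R^d$. Let $\Theta$ be a set of $r\times d$ matrices of Frobenius norm at most one. Playing $x$ reveals $\mu^*x+\xi$, where the coordinates of $\xi$ are conditionally $1$-sub-Gaussian. The case $r=1$ is the feedback of Amani et al. (2019). Additional rows model noisy measurements of constraints.

Keep the definitions of $F$, $w$, $\Delta$ and $R^*$. Define $\mathcal C$ by (2), with
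$$I_S(x)=\sup_{\nu,\nu'\in S}\|(\nu-\nu')x\|_2^2.$$

**Theorem 6.1.** *There are absolute constants $c,c'>0$ such that, for all $T$ exceeding a fixed polynomial in $d$,*
$$\frac{c\,\mathcal C(T)}{d^4\log T}\le R^*(T)\le c'rd^2\log^2(rT)\,\mathcal C(T).$$
*If $\mathcal X$ and the problem are semialgebraic, then $R^*(T)$ is either zero or $\tilde\Theta(T^\alpha)$ for a rational $\alpha$.*

The proof is in Appendix E.

### 6.2 Limitations and Future Directions

Theorem 3.1 determines the dependence on $T$ up to logarithms, but leaves a gap polynomial in $nm$. Some gap is unavoidable for the measure $\mathcal C$. For unconstrained $n$-armed bandits, choosing the arm with the largest upper endpoint gives $\mathcal C(H)\le\sqrt H/2$, whereas $R^*(T)=\Omega(\sqrt{nT})$ (Auer et al., 2002). A measure that also captures the exact dependence on dimension remains to be found.

Rule A needs no tuning but may be hard to compute. Rule B runs in polynomial time but needs a bound $R$. Schiffer and Zhang asked for linear running time, which we do not obtain.

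Our lower bound uses convexity, so it does not cover constraints such as exact Pareto optimality. Finally, the examples in Theorem 3.4 are artificial. It would be interesting to find a standard fairness notion whose exponent lies strictly between $1/2$ and $1$ and differs from $2/3$.

## A Proof of Theorem 3.3

We use two standard facts (Bochnak et al., 1998; van den Dries and Miller, 1996).

- By the Tarski–Seidenberg theorem, a set defined by a first-order formula over the reals is semialgebraic. Such sentences with rational coefficients are decidable.
- A semialgebraic function on $(0,\infty)$ is either eventually zero or asymptotic to $cH^\alpha$, with $c\ne0$ and $\alpha$ rational.

**Part 1.** For $C\ge0$, the inequality $\mathcal C(H)\le C$ is equivalent to the following statement. For every box $[l,v]$, there is $X\in\mathcal X$ such that, for all $\nu\in\Theta\cap[l,v]$, we have $X\in F(\nu)$ and
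$$w(\nu,Y)-w(\nu,X)\le C\Big(\frac1H+\frac1m\sum_{i,k}X_{ik}(v_{ik}-l_{ik})^2\Big)\quad\text{for all }Y\in F(\nu).$$
For one direction, apply (2) to $\Theta\cap[l,v]$. For the other, use the smallest closed box containing $S$.

The statement is first-order, so $\mathcal C$ is semialgebraic. It is also nonnegative, nondecreasing and $O(H)$. Hence it vanishes identically or is asymptotic to $cH^\alpha$ with $c>0$ and rational $\alpha\in[0,1]$. Theorem 3.1 transfers this conclusion to $R^*$.

To compute $\alpha$, first decide whether $\mathcal C$ vanishes. If not, enumerate the fractions $p/q\in[0,1]$. For each, decide whether $\mathcal C(H)^q/H^p$ eventually lies between two positive constants. The search stops at $p/q=\alpha$.

**Part 2.** Suppose the condition holds. Since $\sqrt I\le\frac12\sqrt H(1/H+I)$, we get $\mathcal C(H)\le K\sqrt H/2$.

Conversely, suppose $R^*(T)=\tilde O(\sqrt T)$. By part 1, there is $K$ with $\mathcal C(H)\le K\sqrt H$ for all $H\ge1$. Fix $S$. For $X\in F(S)$ and $\tau\ge1$, let
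$$f(X,\tau)=\Delta_S(X)-K\big(1/\tau+\tau I_S(X)\big).$$
Taking $H=\tau^2$ shows that $\min_Xf(X,\tau)\le0$ for every $\tau$. The function $f$ is convex and lower semicontinuous on the compact convex set $F(S)$. It is concave and continuous in $\tau$. By Sion's minimax theorem (1958), a single $X$ satisfies $f(X,\tau)\le0$ for all $\tau\ge1$.

Take $\tau=I_S(X)^{-1/2}$, or let $\tau\to\infty$ if $I_S(X)=0$. This gives $\Delta_S(X)\le2K\sqrt{I_S(X)}$. $\square$

## B Proof of Theorem 3.4

There are two unknown parameters $\theta,\psi\in[0,1]$. Write $x_k=X_{1k}$, so that $X_{2k}=1-x_k$. The types are as follows.

| Type | Means of players 1 and 2 | Role |
|---|---|---|
| 1 | $(1+\theta)/2$ and $1$ | constrained by $x_1=1/2$ |
| 2 | $(1+\psi)/4$ and $1$ | $z=x_2$ |
| 3 | $1$ and $1/2$ | $y=2x_3-1$ |
| others | $1/2$ and $1/2$ | one auxiliary variable each |

Each auxiliary variable $g_j$ or $f_j$ equals $2x_k-1$ for its own type $k$. Each $h_j$ equals $x_k$ for its own type. We abbreviate $g_0=1$, $h_0=1/2$ and $f_0=y$.

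Fix an integer $q\ge1$, and impose $0\le g_j\le\theta g_{j-1}$ for $1\le j\le q$. Then add one of the following families of constraints.

- **Family A**, for an integer $p\ge2q$: require $0\le y\le\psi g_q$, $\ h_j\ge\theta h_{j-1}$ for $1\le j\le p$, and $z\ge h_p$.
- **Family B**, for an integer $s\ge0$: require $0\le y\le g_q$, $\ f_j\ge\theta f_{j-1}$ for $1\le j\le s$, and $f_s\le\psi$.

Both problems are linear, and UAR satisfies all constraints. The feasible pairs $(y,z)$ are those with $0\le y\le y^*$ and $z^*\le z\le1$, where
$$\text{A:}\quad y^*=\psi\theta^q,\ \ z^*=\theta^p/2;\qquad\qquad\text{B:}\quad y^*=\min(\theta^q,\psi/\theta^s),\ \ z^*=0.$$
In Family B, $y^*=0$ when $\theta=0$.

Welfare increases in $y$ at rate $1/4$ and decreases in $z$ at a rate in $[1/2,3/4]$. So, for fair $X$,
$$\Delta_\mu(X)\asymp(y^*-y)+(z-z^*).$$
For a set $S$, let $\theta_\pm$ and $\psi_\pm$ be the suprema and infima of the parameters, and let $\epsilon_\theta,\epsilon_\psi$ be their ranges. On $F(S)$,
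$$I_S(X)\asymp\epsilon_\theta^2+z\epsilon_\psi^2.$$
In particular, UAR has ratio $O(\epsilon_\psi^{-2})$. In the upper bounds below, we set $g_j=\theta_-^j$, $h_j=\theta_+^j/2$ and $f_j=\theta_+^jy$. We assume $H\ge1$ and use $\epsilon/(1/H+\epsilon^2)\le\sqrt H$.

**Family A.** Put $\alpha=2(p-q)/(3p-2q)$ and $\theta_0=H^{-1/(3p-2q)}$.

For the upper bound, choose $y=\psi_-\theta_-^q$ and $z=\theta_+^p/2$. This allocation lies in $F(S)$ and has $\Delta_S=O(\epsilon_\theta+\theta_+^q\epsilon_\psi)$. Its ratio is
$$O\Big(\sqrt H+\min\big\{\theta_+^{q-p/2}\sqrt H,\ H\theta_+^q\epsilon_\psi\big\}\Big).$$
If $\theta_+\ge\theta_0$, the first term of the minimum is at most $H^\alpha$. Otherwise, take the better of this allocation and UAR, and use
$$\min\{H\theta_+^q\epsilon_\psi,\ \epsilon_\psi^{-2}\}\le(H\theta_0^q)^{2/3}=H^\alpha.$$

For the lower bound, let $S$ have $\theta=\theta_0$ and $\psi\in\{0,\epsilon\}$, where $\epsilon=\theta_0^{p-q}$. Fairness at $\psi=0$ forces $y=0$. Write $\zeta=z-z^*\ge0$. Since $\epsilon\theta_0^q=\theta_0^p$ and $1/H=\theta_0^p\epsilon^2$, every ratio is at least a constant times
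$$\frac{\theta_0^p+\zeta}{(\theta_0^p+\zeta)\epsilon^2}=H^\alpha.$$
As $q/p$ ranges over the rationals in $(0,1/2]$, $\alpha$ ranges over the rationals in $[1/2,2/3)$.

**Family B.** Put $\beta=q/(q+s)$ and $\alpha=2/(2+\beta)$.

For the upper bound, choose $z=0$ and $y=\min(\theta_-^q,\psi_-/\theta_+^s)$, with $y=0$ if $\theta_+=0$. This allocation lies in $F(S)$. Fix $(\theta,\psi)\in S$. If $y=\theta_-^q$, then $y^*-y\le q\epsilon_\theta$. Otherwise, $\theta^sy^*\le\psi$ and $y^*\le\theta_+^q\le\theta_+$ give
$$\theta_+^s(y^*-y)\le(\theta_+^s-\theta^s)y^*+\epsilon_\psi\le s\theta_+^s\epsilon_\theta+\epsilon_\psi.$$
Together with $y^*-y\le\theta_+^q$, this yields
$$y^*-y\le s\epsilon_\theta+\min\{\theta_+^q,\ \epsilon_\psi/\theta_+^s\}\le s\epsilon_\theta+\epsilon_\psi^\beta.$$
The better of this allocation and UAR therefore has ratio
$$O\big(\sqrt H+\min\{H\epsilon_\psi^\beta,\ \epsilon_\psi^{-2}\}\big)=O(H^\alpha).$$

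For the lower bound, let $\epsilon=H^{-1/(2+\beta)}$. Let $S$ have $\theta=\epsilon^{1/(q+s)}$ and $\psi\in\{0,\epsilon\}$. Again $y=0$ is forced, while $y^*=\epsilon^\beta$ at $\psi=\epsilon$. Every ratio is at least a constant times
$$\frac{\epsilon^\beta+z}{\epsilon^{2+\beta}+z\epsilon^2}=H^\alpha.$$
As $\beta$ ranges over the rationals in $(0,1]$, $\alpha$ ranges over the rationals in $[2/3,1)$.

In both families $\mathcal C(H)=\Theta(H^\alpha)$, and Theorem 3.1 completes the proof. $\square$

## C Proof of Theorem 4.1

Let $\eta(\mu)=\max_{i,j}\|\mu_i-\mu_j\|_1\le2$. Every allocation satisfies
$$|\langle\mu,X\rangle-1|=\Big|\sum_i(\mu_i-\mu_1)\cdot X_i\Big|\le n\,\eta(\mu).\tag{4}$$
The next lemma is a quantitative form of the observation of Dubins and Spanier (1961) that disagreement allows everyone to gain.

**Lemma C.1.** *If $\|g\|_1\le\eta(\mu)/(6n)$, then some allocation $Z$ has $u(\mu,Z)=\bar u+g$.*

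*Proof.* We may assume $\eta=\eta(\mu)>0$. Choose $i,j$ attaining $\eta$, and let $A=\{k:\mu_{ik}>\mu_{jk}\}$. Then $(\mu_i-\mu_j)\cdot\mathbf 1_A=\eta/2$.

Start from UAR and move $s\mathbf 1_A$ from row $j$ to row $i$, where $s=2\sum_lg_l/\eta$. Utilities change by a vector $h$ with $\sum_lh_l=\sum_lg_l$ and $|h_l|\le|s|\le1/(3n)$. Now add $g_l-h_l$ to every entry of each row $l$. Column sums are preserved, and the utilities become $\bar u+g$. Each entry has changed by at most $2|s|+|g_l|\le1/n$, so it remains nonnegative. $\square$

If $\sum_iu_i\le1$ on $U$, then UAR is always fair and optimal. Otherwise, by convexity, $U$ contains a point $\bar u+g$ with $\sum_ig_i>0$ and $\|g\|_1\le1/(3n)$. Applying Lemma C.1 to $\eta(\mu)g/2$ gives a constant $c>0$ such that
$$\mathrm{OPT}(\mu)\ge1+c\,\eta(\mu)\quad\text{for all }\mu\in\Theta.\tag{5}$$

**Upper bound when $U$ has interior.** By convexity, $U$ contains a closed $\ell_1$-ball of radius $\rho>0$ about a point $\bar u+g^\circ$ with $\|g^\circ\|_1\le1/(6n)$.

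Fix $S$ and $\delta>0$, and write $\epsilon=\epsilon(S)$. Choose $\nu\in S$ with $\mathrm{OPT}(\nu)\ge\sup_S\mathrm{OPT}-\delta$. Every $X\in F(S)$ then satisfies
$$\Delta_S(X)\le\Delta_\nu(X)+\langle\epsilon,X\rangle+\delta.\tag{6}$$
Let $\eta=\eta(\nu)$. If $\|\epsilon\|_1\ge\rho\eta/2$, take $X=\mathrm{UAR}$. By (4),
$$\Delta_\nu(X)\le n\eta\le(2n^2/\rho)\langle\epsilon,X\rangle.$$

Otherwise, we mix an optimal allocation with a strictly feasible one, as is usual in safe learning. Let $Y$ be optimal for $\nu$. Lemma C.1 gives $Z$ with $u(\nu,Z)=\bar u+\eta g^\circ/2$. For $X_\lambda=(1-\lambda)Y+\lambda Z$, the set $U$ contains the ball of radius $\lambda\rho\eta/2$ about $u(\nu,X_\lambda)$.

The function $\langle\epsilon,X_\lambda\rangle-\lambda\rho\eta/2$ is nonnegative at $\lambda=0$ and negative at $\lambda=1$. Choose a zero $\lambda$, and let $X=X_\lambda$. For all $\nu'\in S$ we have $\|u(\nu',X)-u(\nu,X)\|_1\le\langle\epsilon,X\rangle$, so $X\in F(S)$. By (4),
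$$\Delta_\nu(X)\le2n\eta\lambda=(4n/\rho)\langle\epsilon,X\rangle.$$

In both cases $\Delta_S(X)\le K\langle\epsilon,X\rangle+\delta$, where $K=1+2n^2/\rho$. Using (1) and letting $\delta\to0$ gives $\mathcal C(H)\le Km\sqrt H/2$. For proportionality we may take $g^\circ_i=\rho=1/(6n^2)$, which gives the bound stated in Section 4.

**Lower bound when $U$ has interior.** Let $\delta=H^{-1/2}$ with $H$ large. Obtain $\nu^\pm$ from the matrix with all entries $1/m$ by adding $\pm(\delta,-\delta,0,\dots,0)$ to its first row. Every allocation has average welfare $1$ over these two matrices. For $S=\{\nu^+,\nu^-\}$, (5) gives $\Delta_S\ge2c\delta$, while $I_S\le4\delta^2$. Hence $\mathcal C(H)=\Omega(\sqrt H)$.

**Lower bound when $U$ has no interior.** Now $U$ lies in a hyperplane. Relabel the players so that its normal has a nonzero first coordinate. Fix $\mu\in\Theta$ whose rows $2,\dots,n$ are uniform and whose first row is non-uniform, with all entries greater than $a$. Let $S$ consist of all matrices in $\Theta$ obtained by changing the entries of the first row by at most $H^{-1/2}$.

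If $X\in F(S)$, then $\nu_1\cdot X_1$ is constant over $\nu\in S$. So all entries of $X_1$ equal some number $x$, and $\langle\mu,X\rangle=x+(1-x)=1$. By (5), $\Delta_S\ge c\,\eta(\mu)>0$, while $I_S\le4/H$. Hence $\mathcal C(H)=\Omega(H)$.

Theorem 3.1, together with the $O(T)$ regret of always using UAR, completes the proof. $\square$

## D Proof of Theorem 4.2

Since $G$ is connected and not complete, we may label the players so that $2$ is adjacent to $1$ and $3$, while $1$ and $3$ are not adjacent.

**Local proportionality: upper bound.** Let $Q$ be the Laplacian of $G$. The constraints are $\mu_i\cdot(QX)_i\ge0$. Fix $S$ and $\delta$, and choose $\nu$, $\eta$, $Y$ and $\epsilon$ as in Appendix C.

By Lemma C.1, some allocation $Z'$ gives every player utility $1/n+\eta/(6n^2)$ under $\nu$. The columns of $Z'-\mathrm{UAR}$ sum to zero and $G$ is connected. So $W=Q^+(Z'-\mathrm{UAR})$ has zero column sums and satisfies $QW=Z'-\mathrm{UAR}$, where $Q^+$ is the pseudoinverse. For a small constant $c_1>0$ depending only on $G$, the matrix $Z=\mathrm{UAR}+c_1W$ is an allocation. Under $\nu$, it satisfies every constraint with slack $c_2\eta$, where $c_2=c_1/(6n^2)$.

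Replacing $\nu$ by another member of $S$ changes each constraint by at most $n\|\epsilon\|_1$. If $n\|\epsilon\|_1\ge c_2\eta$, take $X=\mathrm{UAR}$. Otherwise take $X=(1-\lambda)Y+\lambda Z$ with $\lambda=n\|\epsilon\|_1/(c_2\eta)$. In either case $X\in F(S)$, and (4) and (6) give $\Delta_S(X)\le O(\|\epsilon\|_1)+\delta$.

Letting $\delta\to0$, the minimum ratio is $O(H\|\epsilon\|_1)$. The ratio of UAR is $O(\|\epsilon\|_1^{-2})$. The smaller of these two bounds is $O(H^{2/3})$.

**Local proportionality: lower bound.** Let row $1$ of $\mu$ be uniform. For $i\ge2$, let $\mu_{ii}=1/n+(n-1)\kappa$ and $\mu_{ik}=1/n-\kappa$ for $k\ne i$, where $\kappa>0$ is small and fixed. The identity allocation $E$ is fair and gives each type to the unique player who values it most. Thus
$$\Delta_\mu(X)\ge\kappa\zeta,\qquad\text{where }\zeta=\sum_{i\ne k}X_{ik}.$$

Obtain $\nu$ from $\mu$ by adding $\delta=H^{-1/3}$ to entry $(1,2)$ and subtracting $\delta$ from entry $(1,3)$. Then $\nu_1\cdot(QE)_1=-\delta$. Since $\|X-E\|_1=2\zeta$, fairness under $\nu$ requires $\zeta\ge\delta/(2n)$. For $S=\{\mu,\nu\}$ we have $I_S(X)\le\delta^2\zeta$. Every ratio is therefore at least
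$$\frac{\kappa\zeta}{\delta^3+\delta^2\zeta}\ge\frac{\kappa}{2n+1}H^{2/3}.$$

**Local envy-freeness.** Let
$$v_1=(0.3,\,0.7,\,0,\dots,0),\qquad v_2=v_3=(0,\,0.75,\,0.25,\,0,\dots,0),$$
and let $v_i$ be the $i$th unit vector for $i\ge4$. Set $\mu_{ik}=(1-\kappa)v_{ik}+\kappa/n$ for a small fixed $\kappa>0$, and suppose $a<\kappa/n$.

The unconstrained welfare maximizers are the allocations that split types $2$ and $3$ between players $2$ and $3$, and give every other type $i$ to player $i$.

One such allocation is fair. Give player $2$ all of type $3$, and the fraction of type $2$ that makes players $2$ and $3$ indifferent between their bundles. This fraction tends to $1/3$ as $\kappa\to0$. Player $1$ values her own bundle at nearly $0.3$ and that of player $2$ at nearly $0.7/3$. She does not compare herself with player $3$. The remaining comparisons hold strictly for small $\kappa$.

No welfare maximizer with $X_2=X_3$ is fair, because player $1$ would value $X_2$ at nearly $0.35$. By compactness, there is $c>0$ such that $\Delta_\mu(X)\ge c$ whenever $X_2=X_3$.

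Let $S$ consist of all matrices in $\Theta$ obtained by changing the entries of row $2$ of $\mu$ by at most $H^{-1/2}$. Let $X\in F(S)$. Since $\mu_2=\mu_3$, fairness at $\mu$ gives $\mu_2\cdot(X_2-X_3)=0$. Fairness throughout $S$ then gives $h\cdot(X_2-X_3)\ge0$ for every small $h$ whose entries sum to zero. So $X_2-X_3$ is a constant vector, and it must be zero.

Thus $\Delta_S\ge c$ and $I_S\le4/H$, which gives $\mathcal C(H)=\Omega(H)$. Theorem 3.1 and the $O(T)$ regret of UAR complete the proof. $\square$

## E Proof of Theorem 6.1

**Upper bound.** Let $V_t=\mathrm{Id}+\sum_{s<t}x_sx_s^\top$. We use two results of Abbasi-Yadkori et al. (2011, Theorem 2 and Lemma 11).

- With probability at least $1-1/T$, for all $t\le T$, each row of $\mu^*$ is within $V_t$-norm $\beta=O(\sqrt{d\log(rT)})$ of its ridge regression estimate.
- Deterministically, $\sum_t\|x_t\|^2_{V_t^{-1}}\le2d\ln(1+T/d)$.

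Round the estimates to a sufficiently fine rational grid, which increases $\beta$ by at most one. By induction, only countably many confidence sets can then occur, so the algorithm below is measurable.

Let $S^t$ be the set of matrices in $\Theta$ consistent with these bounds. Play a minimizer of the ratio on $S^t$ with $H=T$, or a fixed point of $F(\Theta)$ if $S^t$ is empty. Since $I_{S^t}(x)\le4r\beta^2\|x\|^2_{V_t^{-1}}$, the regret is at most
$$\mathcal C(T)\big(1+8r\beta^2d\ln(1+T/d)\big).$$

**Lower bound.** Let $0\le C<\mathcal C(T)$. Choose $S$ with $\Delta_S>C\phi$ everywhere, where $\phi=1/T+I_S$.

The function $\|x\|_S=\sqrt{I_S(x)}$ is a seminorm on $\mathbb R^d$, and is at most $2$ on $\mathcal X$. Apply Auerbach's lemma to the quotient by its null space. This gives linear functionals $b_1,\dots,b_d$, some possibly zero, such that
$$b(x)\le\|x\|_S\le d\,b(x),\qquad\text{where }b(x)=\max_i|b_i(x)|.\tag{7}$$

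We define convex *pieces* of $\mathcal X$, each with a *level*. The whole of $\mathcal X$ is a piece of level $0$. For each $\rho\in\{2^jT^{-1/2}:j\ge0\}\cap[0,2]$, each $i$ and each sign, the set $\{x\in\mathcal X:\pm b_i(x)\ge\rho\}$ is a piece of level $\rho$.

On a piece of level $\rho$, we have $\Delta_S>C(1/T+\rho^2)$. By Helly's theorem, at most $d+1$ members of $S$ suffice to witness this inequality throughout the piece. Collect the witnesses of all pieces as $\nu^1,\dots,\nu^J$. Then $J=O(d^2\log T)$.

Every $x\in\mathcal X$ lies in a piece whose level satisfies $b(x)^2\le4(1/T+\rho^2)$. By (7), $\phi(x)\le5d^2(1/T+\rho^2)$. Hence
$$\sum_j\Delta_{\nu^j}(x)>\frac{C\phi(x)}{5d^2}\quad\text{for all }x\in\mathcal X.$$
So the second assumption of Lemma 5.2 holds with $C/(5d^2J)$ in place of $C$. The first holds for standard Gaussian noise, because
$$\mathbb E_{\nu^j}[\ell^2]=\exp\big(\|(\nu^1-\nu^j)x\|_2^2\big)\le e^{\phi(x)}.$$
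The proof of that lemma uses nothing else about the feedback. It gives $R^*(T)\ge C/(5d^2J)$ once $T\ge8J^2$.

**Rational exponents.** Given $S$, choose $\nu^0\in S$ and the functionals in (7). The set
$$S'=\{\nu\in\Theta:\|(\nu-\nu^0)x\|_2\le d\,b(x)\text{ for all }x\in\mathbb R^d\}$$
contains $S$ and satisfies $I_{S'}\le4d^2I_S$. Restricting the supremum in (2) to sets of this form therefore changes $\mathcal C$ by a factor of at most $4d^2$. These sets are described by the finitely many real parameters $\nu^0,b_1,\dots,b_d$. The restricted supremum is thus a semialgebraic function of $H$, and the argument of Appendix A applies. $\square$
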